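\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assume}[thm]{Assumption}
\newtheorem{nota}[thm]{Notation}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hom}{\mathcal{H}\mathit{om}}
\newcommand{\End}{\mathcal{E}\mathit{nd}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title{A Short Proof of the Biswas--Raghavendra Theorem on the
Cohomology of Moduli of Parabolic Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

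We give a short proof of the theorem of Biswas and Raghavendra
\cite{BR} which provides canonical generators for the rational
cohomology of moduli spaces of parabolic bundles on a curve. Both
forms of the theorem, with varying and with fixed determinant, are
proved under the original hypotheses. The main simplification is in
the passage to fixed determinant, where a computation of Betti numbers
is replaced by a one-page topological argument.

Throughout, $X$ is a compact Riemann surface of genus $g$, and
$n\geq 1$ and $d$ are integers. We fix a parabolic datum $\Delta$ of
rank $n$. It consists of a finite, possibly empty, set $J\subset X$
and, for each $x\in J$, positive multiplicities
$n_{x,1},\ldots,n_{x,k_x}$ with sum $n$ and real weights
$0\leq\alpha_{x,1}<\cdots<\alpha_{x,k_x}<1$. Write $M$ for the moduli
space of semistable parabolic bundles of rank $n$, degree $d$ and type
$\Delta$. Write $N\subset M$ for the locus where the determinant is a
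given line bundle $L$ of degree $d$. We suppose that $M$ is not empty.
The hypotheses of \cite{BR} are as follows.

\begin{assume}\label{stable}
Semistability and stability coincide for parabolic bundles of rank
$n$, degree $d$ and type $\Delta$.
\end{assume}

\begin{assume}\label{fine}
The product $M\times X$ carries a universal bundle.
\end{assume}

Here a universal bundle is a holomorphic vector bundle $U$ whose
restrictions $U^x=U|_{M\times\{x\}}$, for $x\in J$, are equipped with
flags of subbundles
\[
U^x=U^{x,1}\supset\cdots\supset U^{x,k_x}\supset U^{x,k_x+1}=0,
\]
and which induces the parabolic bundle $E$ on $\{E\}\times X$ for
every $E\in M$. Universal bundles on $N\times X$ are defined in the
same way.

\begin{nota}
\leavevmode
\begin{itemize}
\item Homology and cohomology are taken with rational coefficients,
and subalgebras contain $1$.
\item For $w\in H^*(S\times X)$ and $z\in H_*(X)$, the slant product
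is written $w/z\in H^*(S)$.
\item If $V$ is a vector bundle of rank $n$ with Chern roots $v_j$,
then $a_k(\PP(V))$ is the $k$-th elementary symmetric function of the
$nv_j-c_1(V)$. These are the characteristic classes of the projective
bundle $\PP(V)$ used in \cite{BR}.
\end{itemize}
\end{nota}

The two results to be proved are the following.

\begin{thm}[Biswas--Raghavendra]\label{main}
Under Assumptions \ref{stable} and \ref{fine}, and for every universal
bundle $U$ on $M\times X$, the following classes generate the algebra
$H^*(M)$:
\begin{itemize}
\item[\rm(a)] $c_j(\Hom(U^{x,i},U^{x,i-1}))$, for $x\in J$,
$2\leq i\leq k_x$ and $j\geq 1$;
\item[\rm(b)] $a_k(\PP(U))/z$, for $2\leq k\leq n$, $z\in H_r(X)$ and
$0\leq r\leq 2$;
\item[\rm(c)] $c_1(U)/z$, for $z\in H_1(X)$.
\end{itemize}
\end{thm}

\begin{thm}[Biswas--Raghavendra]\label{fixed}
Under Assumptions \ref{stable} and \ref{fine}, and for every universal
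bundle $U$ on $N\times X$, the classes {\rm(a)} and {\rm(b)} formed
from $U$ generate the algebra $H^*(N)$.
\end{thm}

The generators are canonical: they do not change when $U$ is replaced
by another universal bundle (Lemma \ref{unique}).

Let us compare the proof with earlier work. In \cite{BR},
Theorem \ref{main} is proved by the method of Atiyah and Bott
\cite{AB}. One finds generators for the cohomology of the classifying
space of a gauge group, and transfers them to $M$ through Nitsure's
equivariantly perfect stratification \cite{Nit}. Beauville
\cite{Beau}, following Ellingsrud and Str{\o}mme \cite{ES}, obtained
the Atiyah--Bott generators much more quickly, by writing a multiple
of the class of the diagonal as a Chern class. It is noted in
\cite{BR} that this method extends to parabolic bundles, but the
conclusion drawn there is weaker than Theorem \ref{main}. The gap
comes down to the single non-canonical class $c_1(U^x)$. We remove it
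by twisting $U$ with a rational class, which leaves Beauville's Chern
class unchanged. This invariance was observed by Markman
\cite[Remark 3]{Mar} for sheaves on symplectic surfaces. Our proof of
Theorem \ref{main} is thus an adaptation of the ideas of Beauville and
Markman.

The diagonal argument does not apply to $N$ when $g>0$, because the
diagonal of $N\times N$ has the wrong codimension. What is needed
there is that the $n$-torsion subgroup of the Jacobian acts trivially
on $H^*(N)$. For ordinary bundles, Harder and Narasimhan \cite{HN}
proved this by counting points over finite fields, and Atiyah and Bott
\cite{AB} proved it by gauge theory. For parabolic bundles, it is
deduced in \cite{BR} from Nitsure's calculation of Poincar\'e
polynomials. So even after Theorem \ref{main} has been proved by the
diagonal method, this route to Theorem \ref{fixed} still requires the
whole stratification theory.

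We prove the triviality directly. In terms of unitary representations
of the fundamental group, a generator of the torsion subgroup
multiplies one holonomy $A$ by a root of unity. Once the holonomy $B$
of the dual loop is fixed, this map is homotopic to the identity,
since the root of unity can be joined to $1$ within the centralizer of
$B$ in $SU(n)$. The generator therefore acts unipotently on
cohomology, and a unipotent operator of finite order is the identity.

The closest earlier work known to me is that of Thaddeus \cite{Th}. He
proves the triviality in rank $2$ by showing that the trace of one
holonomy is a perfect Bott--Morse function, and arguing by induction
on the genus. The deformation of $A$ by the centralizer of $B$ is the
one underlying Goldman's twist flows \cite{Gol}. The principle that
connected groups acting on the fibres of a map act trivially on its
direct images is familiar from the Hitchin fibration \cite{LN}. I have
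not found the argument of Section 3 in the literature. It works in
every rank and for all weights, and involves no Morse theory,
stratification or induction.

No result of \cite{AB}, \cite{BR}, \cite{HN} or \cite{Nit} is used.
Apart from textbook algebraic geometry and topology, we need the basic
properties of $M$ and its description by unitary representations, due
to Mehta and Seshadri. The latter is an input that \cite{BR} does not
invoke; it is a homeomorphism of spaces, and makes no assertion about
cohomology. These inputs are stated in Section 4.

As in \cite{BR}, the case of rank $2$ gives a parabolic version of
Newstead's theorem \cite{New}.

\begin{cor}\label{ranktwo}
In Theorem \ref{fixed}, take $n=2$, and put $S^x=U^{x,2}$ and
$Q^x=U^x/S^x$. Then the classes $c_1(\Hom(S^x,Q^x))$, for $x\in J$,
and $c_2(\End\,U)/z$, for $z\in H_*(X)$, generate $H^*(N)$.
\end{cor}

Section 2 collects three formal lemmas on Chern classes. Section 3
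contains the topological argument sketched above. The theorems are
proved in Section 4.

\section{Twisted Chern Classes}

In this section $S$ is a compact manifold, $\cB$ is a graded
subalgebra of $H^*(S)$, and $t\in H^2(S)$. Vector bundles are complex
and of constant rank.

\begin{defn}
If $V$ is a vector bundle on $S$ with Chern roots $v_j$, the
\emph{twist} $V\langle t\rangle$ is the formal bundle with Chern roots
$v_j+t$. Thus
\[
c(V\langle t\rangle)=\prod_j(1+v_j+t),\qquad
\ch(V\langle t\rangle)=\ch(V)e^t .
\]
By Newton's identities, one of these two classes lies in $\cB$ if and
only if the other does. In that case we say that $V\langle t\rangle$
is \emph{defined over} $\cB$.
\end{defn}

\begin{lemma}\label{proj}
Let $V$ have rank $n$. If $\cB$ contains $\frac1n c_1(V)+t$ and the
classes $a_k(\PP(V))$ for $2\leq k\leq n$, then $V\langle t\rangle$ is
defined over $\cB$.
\end{lemma}

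\begin{proof}
Put $s=\frac1n c_1(V)$. The first Chern class of $V\langle -s\rangle$
is zero, and its $k$-th Chern class is $n^{-k}a_k(\PP(V))$ for
$k\geq 2$. Hence $\ch(V)e^{-s}\in\cB$. Now multiply by
$e^{s+t}\in\cB$.
\end{proof}

\begin{lemma}\label{flag}
Let $V$ and $W$ be vector bundles with $\rk W>0$. If
$W\langle t\rangle$ is defined over $\cB$ and $c(\Hom(V,W))\in\cB$,
then $V\langle t\rangle$ is defined over $\cB$.
\end{lemma}

\begin{proof}
Let $w\mapsto w^\vee$ be the ring involution of the even cohomology
which acts by $(-1)^k$ in degree $2k$. It preserves the even part of
$\cB$, and
\[
\ch(\Hom(V,W))=\bigl(\ch(V)e^t\bigr)^\vee\cdot\bigl(\ch(W)e^t\bigr).
\]
The left side lies in $\cB$. The last factor is a non-zero constant
plus a nilpotent element of $\cB$, so it is invertible in $\cB$.
Therefore $\ch(V)e^t\in\cB$.
\end{proof}

\begin{lemma}\label{twist}
Let $K^0$ and $K^1$ be vector bundles with $\rk K^1-\rk K^0=m-1$,
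where $m\geq 0$. Then the component of degree $2m$ of
$c(K^1\langle t\rangle)\,c(K^0\langle t\rangle)^{-1}$ is
$c_m(K^1-K^0)$, whatever the class $t$. In particular, if both twists
are defined over $\cB$, then $c_m(K^1-K^0)\in\cB$.
\end{lemma}

\begin{proof}
Let $u_i$ and $v_j$ be the Chern roots of $K^0$ and $K^1$. As Laurent
series in $T^{-1}$,
\[
\frac{\prod_j(T+v_j)}{\prod_i(T+u_i)}
=\sum_{k\geq 0}c_k(K^1-K^0)\,T^{m-1-k}.
\]
Twisting replaces $T$ by $T+t$, and the component in question is then
the coefficient of $T^{-1}$. The coefficient of $T^{-1}$ in
$(T+t)^{m-1-k}$ is $1$ for $k=m$, and $0$ for every other $k$.
\end{proof}

\section{Cohomology of Some Representation Spaces}

This section is purely topological. We use \v{C}ech cohomology. On
compact Hausdorff spaces it is homotopy invariant and agrees with
sheaf cohomology, and on projective varieties it agrees with singular
cohomology.

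\begin{lemma}\label{leray}
Let $f:Y\to Z$ be a continuous map of compact Hausdorff spaces, and
let $\gamma$ be a homeomorphism of $Y$ of finite order with
$f\circ\gamma=f$. If $\gamma$ acts trivially on the cohomology of
every fibre of $f$, then it acts trivially on $H^*(Y)$.
\end{lemma}

\begin{proof}
Since $f\circ\gamma=f$, the map $\gamma$ acts on the sheaves
$R^qf_*\Q$ and on the Leray spectral sequence
\[
E_2^{p,q}=H^p(Z,R^qf_*\Q)\ \Longrightarrow\ H^{p+q}(Y).
\]
As $f$ is proper, the stalk of $R^qf_*\Q$ at $z$ is $H^q(f^{-1}(z))$;
see \cite[II.4.17]{God}. So $\gamma$ is the identity on these sheaves,
hence on $E_2$, hence on the graded pieces of a finite filtration of
each $H^k(Y)$. It is therefore unipotent on $H^k(Y)$. In
characteristic zero, a unipotent operator of finite order is the
identity.
\end{proof}

Fix conjugacy classes $\cC_1,\ldots,\cC_r$ in $U(n)$, and complex
numbers $\delta_i,\varepsilon_i$ $(1\leq i\leq g)$ of modulus one. Let
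$R$ be the compact space of tuples
\[
\rho=(A_1,B_1,\ldots,A_g,B_g,C_1,\ldots,C_r)
\in U(n)^{2g}\times\cC_1\times\cdots\times\cC_r
\]
which satisfy
\begin{equation}\label{rel}
\prod_{i=1}^g[A_i,B_i]\prod_{j=1}^rC_j=1,\qquad
\det A_i=\delta_i,\qquad \det B_i=\varepsilon_i ,
\end{equation}
where $[A,B]=ABA^{-1}B^{-1}$. The group $G=PU(n)$ acts on $R$ by
simultaneous conjugation. The group
$\Gamma=(\mathbf{Z}/n)^{2g}$ acts by multiplying the $A_i$ and the
$B_i$ by $n$-th roots of unity. The two actions commute.

\begin{propn}\label{trivial}
If $G$ acts freely on $R$, then $\Gamma$ acts trivially on $H^*(R/G)$.
\end{propn}

\begin{proof}
The group $\Gamma$ is generated by the elements which multiply just
one of the $2g$ matrices by $\zeta=e^{2\pi\sqrt{-1}/n}$. Let $\gamma$
be the element which multiplies $A_k$ by $\zeta$.

For $B\in U(n)$, let $R_B\subset R$ be the subset where $B_k=B$. In an
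orthonormal basis of eigenvectors of $B$, put
\[
h(s)=\exp\Bigl(\frac{2\pi\sqrt{-1}\,s}{n}\,
\mathrm{diag}(1,\ldots,1,1-n)\Bigr),\qquad 0\leq s\leq 1 .
\]
This is a path in $SU(n)$ from $1$ to the scalar matrix $\zeta$, and
it commutes with $B$. Hence $[A_kh(s),B]=[A_k,B]$, and the
substitution $A_k\mapsto A_kh(s)$ preserves the equations (\ref{rel})
on $R_B$. It is a homotopy from the identity of $R_B$ to
$\gamma|_{R_B}$. So $\gamma$ acts trivially on $H^*(R_B)$.

To pass to the quotient, form the compact Hausdorff spaces
\[
Y=(R\times R)/G,\qquad Z=(U(n)\times R)/G,
\]
where $G$ acts diagonally, by conjugation on each factor. Define
$\gamma:Y\to Y$ and $f:Y\to Z$ by
\[
\gamma[\rho,\rho']=[\gamma\rho,\rho'],\qquad
f[\rho,\rho']=[B_k(\rho),\rho'] .
\]
Then $f\circ\gamma=f$. Since the stabilizer of $\rho'$ is trivial, the
map $\rho\mapsto[\rho,\rho']$ is a continuous bijection, and so a
homeomorphism, from $R_B$ onto the fibre of $f$ over $[B,\rho']$. It
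commutes with $\gamma$. By Lemma \ref{leray}, $\gamma$ acts trivially
on $H^*(Y)$.

The projection $p:Y\to R/G$, $[\rho,\rho']\mapsto[\rho]$, commutes
with $\gamma$. It has the section $[\rho]\mapsto[\rho,\rho]$, so $p^*$
is injective. For $w\in H^*(R/G)$ we have
$p^*\gamma^*w=\gamma^*p^*w=p^*w$, and hence $\gamma^*w=w$.

The element which multiplies $B_k$ by $\zeta$ is treated in the same
way, with the roles of $A_k$ and $B_k$ exchanged, because
$[A,Bh]=[A,B]$ whenever $h$ commutes with $A$.
\end{proof}

\section{Proofs}

Assumptions \ref{stable} and \ref{fine} are in force from now on. We
use the following standard facts. For the first two see \cite{MS};
Section 2 of \cite{BY} gives an account which includes low genus.

\begin{itemize}
\item[(F1)] The space $M$ is smooth and projective, of pure dimension
\[
m=n^2(g-1)+1+\sum_{x\in J}f_x,\qquad
\mbox{where } f_x=\sum_{j<i}n_{x,i}\,n_{x,j}.
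\]
\item[(F2)] For $E,F\in M$, a non-zero flag-preserving homomorphism
$E\to F$ is an isomorphism of parabolic bundles, and is unique up to a
scalar.
\item[(F3)] (Porteous' formula, \cite[Theorem 14.4]{Ful}.) Let
$u:K^0\to K^1$ be a homomorphism of algebraic vector bundles on a
smooth projective variety, with $\rk K^0\geq 1$ and
$\rk K^1-\rk K^0=m-1$. Suppose that the locus where $u$ is not
injective has pure codimension $m$. Then $c_m(K^1-K^0)$ is dual to a
linear combination of the components of this locus, with all
coefficients positive.
\end{itemize}

\noindent{\bf Proof of Theorem \ref{main}:}
Let $\cA\subset H^*(M)$ be the graded subalgebra generated by the
classes (a), (b) and (c). By the K\"unneth formula, a class
$w\in H^*(M\times X)$ lies in the subalgebra $\cA\otimes H^*(X)$ if
and only if $w/z\in\cA$ for all $z\in H_*(X)$. Put
\[
t=-\tfrac1n\,c_1(U^y)\in H^2(M),
\]
where $U^y=U|_{M\times\{y\}}$; this class does not depend on $y\in X$.

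\smallskip
\emph{Step 1. The twisted universal bundle and its flags.}
The slant product of $\frac1n c_1(U)+t$ with the class of a point is
zero. Its slant products with $H_1(X)$ are multiples of the classes
(c), and its slant product with $[X]$ is a constant. So this class
lies in $\cA\otimes H^*(X)$. By (b), so do the classes $a_k(\PP(U))$.
Lemma \ref{proj} gives
\begin{equation}\label{univ}
\ch(U)e^t\in\cA\otimes H^*(X).
\end{equation}
Restrict this to $M\times\{y\}$. Then, for $x\in J$, apply
Lemma \ref{flag} successively along the flag, starting from
$U^{x,1}=U^x$ and using the classes (a). We obtain
\begin{equation}\label{flags}
\ch(U^y)e^t\in\cA\quad(y\in X),\qquad
\ch(U^{x,i})e^t\in\cA\quad(x\in J,\ \mbox{all } i).
\end{equation}

\smallskip
\emph{Step 2. The diagonal.}
We follow \cite{Beau}, adding terms for the flags. Subscripts $1$ and
$2$ denote pull-back from the two factors of $M\times M$. Choose a
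divisor $D$ consisting of $\ell$ distinct points of $X\setminus J$,
with $\ell\geq g$ so large that $H^1(X,\Hom(E,F)(D))=0$ for all
$E,F\in M$. This is possible because the bundles $\Hom(E,F)$ form a
bounded family. Let $q:M\times M\times X\to M\times M$ be the
projection. Then
\[
K^0=q_*\bigl(\Hom(U_1,U_2)(D)\bigr)
\]
is a vector bundle of rank $n^2(\ell+1-g)$, whose fibre at $(E,F)$ is
$H^0(X,\Hom(E,F)(D))$.

For $x\in J$, let $W^x$ be the quotient of $\Hom(U_1^x,U_2^x)$ by the
subbundle of flag-preserving maps. Put $G^{x,i}=U^{x,i}/U^{x,i+1}$.
Splitting the flags gives an isomorphism of $C^\infty$ bundles
\begin{equation}\label{split}
W^x\cong\bigoplus_{j<i}\Hom(G_1^{x,i},G_2^{x,j}),
\end{equation}
so $W^x$ has rank $f_x$. Define
\[
K^1=\bigoplus_{y\in D}\Hom(U_1^y,U_2^y)\ \oplus\
\bigoplus_{x\in J}W^x .
\]
Then $\rk K^1-\rk K^0=n^2(g-1)+\sum f_x=m-1$.

Fix a local coordinate at each point of $D$. Let $u:K^0\to K^1$ send a
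section $\phi$ to its residues at the points of $D$, together with the
classes in $W^x$ of its values $\phi(x)$. The kernel of $u$ at $(E,F)$
is the space of flag-preserving holomorphic homomorphisms $E\to F$. By
(F2), $u$ fails to be injective exactly on the diagonal, which has
codimension $m$ by (F1). So (F3) applies to
\[
\theta=c_m(K^1-K^0).
\]
If $p_1,p_2:M\times M\to M$ are the projections, it follows that the
map
\begin{equation}\label{corr}
H^*(M)\longrightarrow H^*(M),\qquad
w\longmapsto p_{2*}(p_1^*w\cup\theta),
\end{equation}
is multiplication by a positive number on each connected component of
$M$. In particular, it is surjective.

\smallskip
\emph{Step 3. Conclusion.}
Put $\cB=H^*(M)\otimes\cA\subset H^*(M\times M)$. Let
$\omega\in H^2(X)$ be the class of a point. The
Grothendieck--Riemann--Roch theorem \cite[Theorem 15.2]{Ful} gives
\[
\ch(K^0)e^{t_2}=q_*\Bigl(\ch(U_1^*)\cdot\ch(U_2)e^{t_2}\cdot
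\bigl(1+(\ell+1-g)\omega\bigr)\Bigr).
\]
By (\ref{univ}) the integrand lies in $\cB\otimes H^*(X)$, so
$K^0\langle t_2\rangle$ is defined over $\cB$. By (\ref{flags}) and
(\ref{split}), so is $K^1\langle t_2\rangle$. Lemma \ref{twist} now
shows that $\theta\in H^*(M)\otimes\cA$. Hence the surjective map
(\ref{corr}) has its image in $\cA$, and $\cA=H^*(M)$.\hfill$\Box$

\medskip
We turn to fixed determinant. The first lemma is well known.

\begin{lemma}\label{unique}
Let $S$ be $M$ or $N$. The classes {\rm(a)}, {\rm(b)} and {\rm(c)} are
the same for all universal bundles on $S\times X$. When $S=N$, the
classes {\rm(c)} vanish.
\end{lemma}

\begin{proof}
Let $U$ and $U'$ be universal bundles, and let $p:S\times X\to S$ be
the projection. The sheaf $\mathcal{F}$ of flag-preserving maps
$U\to U'$ is the kernel of a surjection from $\Hom(U,U')$ onto a
vector bundle on $S\times J$. So it is flat over $S$, and its
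formation commutes with restriction to the fibres of $p$. By (F2) and
Grauert's theorem, $\xi=p_*\mathcal{F}$ is a line bundle, and the
evaluation map $U\otimes p^*\xi\to U'$ is an isomorphism respecting
the flags. Tensoring by $p^*\xi$ changes none of the classes (a), (b)
and (c).

When $S=N$, the seesaw principle shows that $\det U$ is the exterior
tensor product of a line bundle on $N$ with $L$. So $c_1(U)$ has no
component in $H^1(N)\otimes H^1(X)$.
\end{proof}

We next recall the unitary description of $M$. Suppose that
$J\neq\emptyset$ and that the parabolic degree
$d+\sum_{x,i}n_{x,i}\alpha_{x,i}$ is zero. Let $\widetilde R$ be the
space of representations $\rho:\pi_1(X\setminus J)\to U(n)$ whose
monodromy around each $x\in J$ has the eigenvalues
$e^{-2\pi\sqrt{-1}\alpha_{x,i}}$, with multiplicities $n_{x,i}$. The
flat bundle of $\rho$ has a unique extension $E_\rho$ to $X$ on which
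the connection is logarithmic, with residue at $x$ having the
eigenvalues $\alpha_{x,i}$. The $i$-th term of the flag at $x$ is the
sum of the eigenspaces for the eigenvalues $\geq\alpha_{x,i}$. The
following is the theorem of Mehta and Seshadri \cite{MS}; for
arbitrary genus see Biquard \cite{Biq}.

\begin{itemize}
\item[(F4)] The map $\rho\mapsto E_\rho$ induces a homeomorphism
$\widetilde R/PU(n)\to M$. The parabolic bundle $E_\rho$ is stable if
and only if $\rho$ is irreducible.
\end{itemize}

We also use the classical isomorphism $\chi\mapsto E_\chi$ from the
group of unitary characters of $\pi_1(X)$ onto $\Jac(X)$. It is
immediate from the construction that, for
$\rho,\rho'\in\widetilde R$,
\begin{equation}\label{compat}
E_{\rho\otimes\chi}\cong E_\rho\otimes E_\chi,\qquad
\det E_{\rho'}\cong\det E_\rho\otimes E_{\det\rho'\cdot(\det\rho)^{-1}} .
\end{equation}
In the second formula the residues of the two determinant connections
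cancel, so that $\det\rho'\cdot(\det\rho)^{-1}$ is a character of
$\pi_1(X)$.

\begin{propn}\label{onto}
The restriction map $H^*(M)\to H^*(N)$ is surjective.
\end{propn}

\begin{proof}
If $g=0$ then $N=M$, so let $g\geq 1$. We first reduce to the setting
of (F4). Let $\mu$ be the parabolic slope of the bundles in $M$, and
write $-\mu=b+\beta$ with $b\in\mathbf{Z}$ and $0\leq\beta<1$. Choose
$x_0\notin J$, and replace each $E$ by $E(bx_0)$, with the trivial
flag of weight $\beta$ at $x_0$. This adds $-\mu$ to the parabolic
slope of $E$ and of all its subbundles. It therefore identifies the
pair $(M,N)$ with a pair of the same kind for which $J\neq\emptyset$
and the parabolic degree is zero.

Choose $\rho_0\in\widetilde R$ with $E_{\rho_0}\in N$. Such a
representation exists because $M$ is non-empty and $\Jac(X)$ is
divisible. Put
\[
R=\{\rho\in\widetilde R:\det\rho=\det\rho_0\}.
\]
In terms of standard generators of $\pi_1(X\setminus J)$, this is a
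space of the form (\ref{rel}). By (F4) and (\ref{compat}) we have
$N\cong R/PU(n)$, and the action of $\Gamma$ becomes the action of the
$n$-torsion subgroup of $\Jac(X)$ by tensor product. Every $\rho\in R$
is irreducible, by Assumption \ref{stable} and (F4). So $PU(n)$ acts
freely on $R$, by Schur's lemma. Proposition \ref{trivial} shows that
$\Gamma$ acts trivially on $H^*(N)$.

Now consider the surjective map
\[
\pi:N\times\Jac(X)\longrightarrow M,\qquad
(E,\lambda)\longmapsto E\otimes\lambda .
\]
Its fibres are the orbits of $\Gamma$, acting by
$(E,\lambda)\mapsto(E\otimes\gamma,\lambda\otimes\gamma^{-1})$. The
spaces are compact and Hausdorff, so $\pi$ is the quotient map of this
free action of a finite group. Hence the image of $\pi^*$ consists of
all the $\Gamma$-invariant classes. For any $w\in H^*(N)$ the class
$w\otimes 1$ is invariant, so $w\otimes 1=\pi^*\widetilde w$ for some
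$\widetilde w\in H^*(M)$. Restricting to $N\times\{\cO_X\}$ gives
$\widetilde w|_N=w$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{fixed}:}
By Lemma \ref{unique} we may suppose that $U$ is the restriction of a
universal bundle on $M\times X$. By Theorem \ref{main} and
Proposition \ref{onto}, the classes (a), (b) and (c) then generate
$H^*(N)$. The classes (c) vanish, again by
Lemma \ref{unique}.\hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{ranktwo}:}
The bundle $\Hom(S^x,U^x)$ is an extension of $\Hom(S^x,Q^x)$, which
has rank at most one, by the trivial bundle $\End\,S^x$. So its total
Chern class is $1+c_1(\Hom(S^x,Q^x))$. If $v_1,v_2$ are the Chern
roots of $U$, then $a_2(\PP(U))=-(v_1-v_2)^2=c_2(\End\,U)$. Now apply
Theorem \ref{fixed}.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AB} Atiyah, M.F., Bott, R.: The Yang--Mills equations over
Riemann surfaces. Philos. Trans. R. Soc. London {\bf A 308}, 523--615
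(1983)

\bibitem{Beau} Beauville, A.: Sur la cohomologie de certains espaces
de modules de fibr\'es vectoriels. In: Geometry and Analysis (Bombay,
1992), pp. 37--40. Bombay: Tata Institute 1995. arXiv:alg-geom/9202024

\bibitem{Biq} Biquard, O.: Fibr\'es paraboliques stables et connexions
singuli\`eres plates. Bull. Soc. Math. France {\bf 119}, 231--257
(1991)

\bibitem{BR} Biswas, I., Raghavendra, N.: Canonical generators of the
cohomology of moduli of parabolic bundles on curves. Math. Ann.
{\bf 306}, 1--14 (1996). arXiv:alg-geom/9407003

\bibitem{BY} Boden, H.U., Yokogawa, K.: Moduli spaces of parabolic
Higgs bundles and parabolic $K(D)$ pairs over smooth curves: I.
Internat. J. Math. {\bf 7}, 573--598 (1996). arXiv:alg-geom/9610014

\bibitem{ES} Ellingsrud, G., Str{\o}mme, S.A.: Towards the Chow ring
of the Hilbert scheme of $\PP^2$. J. Reine Angew. Math. {\bf 441},
33--44 (1993)

\bibitem{Ful} Fulton, W.: Intersection Theory, 2nd edn. Berlin:
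Springer 1998

\bibitem{God} Godement, R.: Topologie alg\'ebrique et th\'eorie des
faisceaux. Paris: Hermann 1958

\bibitem{Gol} Goldman, W.M.: Invariant functions on Lie groups and
Hamiltonian flows of surface group representations. Invent. Math.
{\bf 85}, 263--302 (1986)

\bibitem{HN} Harder, G., Narasimhan, M.S.: On the cohomology groups of
moduli spaces of vector bundles on curves. Math. Ann. {\bf 212},
215--248 (1975)

\bibitem{LN} Laumon, G., Ng\^o, B.C.: Le lemme fondamental pour les
groupes unitaires. Ann. of Math. {\bf 168}, 477--573 (2008)

\bibitem{Mar} Markman, E.: Generators of the cohomology ring of moduli
spaces of sheaves on symplectic surfaces. J. Reine Angew. Math.
{\bf 544}, 61--82 (2002). arXiv:math/0009109

\bibitem{MS} Mehta, V.B., Seshadri, C.S.: Moduli of vector bundles on
curves with parabolic structures. Math. Ann. {\bf 248}, 205--239
(1980)

\bibitem{New} Newstead, P.E.: Characteristic classes of stable bundles
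of rank 2 over an algebraic curve. Trans. Am. Math. Soc. {\bf 169},
337--345 (1972)

\bibitem{Nit} Nitsure, N.: Cohomology of the moduli of parabolic
vector bundles. Proc. Indian Acad. Sci. (Math. Sci.) {\bf 95}, 61--77
(1986)

\bibitem{Th} Thaddeus, M.: A perfect Morse function on the moduli
space of flat connections. Topology {\bf 39}, 773--787 (2000).
arXiv:math/9812002

\end{thebibliography}
\end{document}
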